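\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newcommand\Z{\mathbb{Z}}

\title{Box spaces and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khukhro and Valette proved that, for $m\geq 2$, the congruence subgroups of $SL_m(\Z)$ of levels $2^{[ks]}$ give expanders whose coarse equivalence class determines the real number $s\geq 1$. We give a short proof, based on one application of the pigeonhole principle. It needs no bijection between components, no bound on the displacement of such a bijection, and no formula for the orders of the quotients. The same argument separates the corresponding box spaces for every strict filtration of every finitely generated group.
\end{abstract}

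\section{Introduction}

A map $f:X\rightarrow Y$ between metric spaces is a {\bf coarse embedding} when the conditions $d(x_n,x'_n)\rightarrow\infty$ and $d(f(x_n),f(x'_n))\rightarrow\infty$ hold for exactly the same pairs of sequences in $X$. It is a {\bf coarse equivalence} when, in addition, all points of $Y$ lie within a bounded distance of $f(X)$. The existence of a coarse equivalence is a symmetric relation: for a map in the other direction, send each $y$ to a point whose image is within that distance of $y$.

Given finite connected graphs $X_1,X_2,\dots$ of uniformly bounded degree, their {\bf coarse disjoint union} is the set $X=\coprod_{k>0}X_k$, with a metric that restricts to the graph metric on each {\bf component} $X_k$ and puts $X_k$ at distance at least $diam(X_k)$ from every other component. When $|X_k|\rightarrow\infty$ and the Cheeger constants of the $X_k$ are bounded away from $0$, the space $X$ is an {\bf expander}.

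Mendel and Naor (\cite{MeNa}, Theorem 9.1) found two expanders which are not coarsely equivalent, and Hume \cite{Hume} found a continuum, using graphs of large girth. Khukhro and Valette \cite{KhVa} obtained a continuum from quotients of a single arithmetic group, by means of the following construction.

\begin{Def} Let $G$ be a group with a finite generating set $S$. A {\bf filtration} of $G$ is a chain $G_1\supset G_2\supset\cdots$ of normal subgroups of finite index with $\bigcap_j G_j=\{1\}$. It is {\bf strict} if $G_j\neq G_{j+1}$ for all $j$. The {\bf box space} $\square_{(G_j)}G$ is the coarse disjoint union of the Cayley graphs of the groups $G/G_j$ with respect to $S$.
\end{Def}

We write $[x]$ for the integer part of $x$, and $\Gamma(N)$ for the group of matrices in $SL_m(\Z)$ congruent to the identity modulo $N$. Our purpose is to give a simpler proof of Theorem 1 of \cite{KhVa}:

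\begin{Thm}[Khukhro--Valette]\label{SL} Fix $m\geq 2$. For every real $s\geq 1$, the box space $\square_{(\Gamma(2^{[ks]}))_{k>0}}SL_m(\Z)$ is an expander, and no two of these spaces are coarsely equivalent. For $m\geq 3$ they have geometric property (T) in the sense of \cite{WiYu}, so there is a continuum of pairwise inequivalent expanders with that property.
\end{Thm}

Here, as in \cite{KhVa}, expansion and geometric property (T) are quoted from earlier work, which we state in Section 3. The issue is to tell the spaces apart, and this requires nothing about $SL_m(\Z)$:

\begin{Thm}\label{general} Let $(G_j)_{j>0}$ be a strict filtration of a finitely generated group $G$. Then the box spaces $\square_{(G_{[ks]})_{k>0}}G$, for real $s\geq 1$, lie in distinct coarse equivalence classes.
\end{Thm}

The proof in Section 2 of \cite{KhVa} turns a coarse equivalence into a bijection between co-finite sets of components (Lemma 1 there). It then shows that this bijection moves indices by a bounded amount (Lemma 2 and Proposition 1), and recovers $s$ from the formula for $|SL_m(\Z/2^j\Z)|$ (Lemma 3 and Proposition 2). We keep from that proof the idea of comparing cardinalities, and the observation that, with finitely many exceptions, a component is sent into a single component. The three steps just listed are replaced by one remark: among $n$ distinct positive integers, one is at least $n$. This yields a one-sided inequality, which suffices.

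Counting components by size is also the method used for full box spaces in Section 5.2 of \cite{KhVa} and by Delabie \cite{Del}, in both cases starting from the bijection lemma. The same lemma underlies the theorem of Delabie and Khukhro \cite{DeKh} that a box space of a finitely presented group eventually determines the subgroups in its filtration up to isomorphism. De Laat and Vigolo (\cite{LaVi}, Proposition 5.1) observed that every expander has a continuum of inequivalent subsequences. Their subsequences are chosen for the purpose, whereas those in Theorem \ref{SL} are prescribed.

Section 2 contains the counting lemma, from which both theorems are deduced in Section 3. Section 4 comments on the scope of the argument.

\section{The counting lemma}

If $f:X\rightarrow Y$ is a coarse equivalence, there is $R\geq 0$ such that, for all $x,x'\in X$ and $y\in Y$:
\begin{enumerate}
\item[(a)] $d(x,x')\leq 1$ implies $d(f(x),f(x'))\leq R$;
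\item[(b)] $f(x)=f(x')$ implies $d(x,x')\leq R$;
\item[(c)] some point of $f(X)$ is at distance at most $R$ from $y$.
\end{enumerate}
Indeed, (c) is part of the definition, and counterexamples to (a) or to (b) for $R=1,2,\dots$ would form a pair of sequences showing that $f$ is not a coarse embedding.

\begin{Lem}\label{count} Let $X=\coprod_{k>0}X_k$ and $Y=\coprod_{\ell>0}Y_\ell$ be coarse disjoint unions, with $|X_k|$ and $|Y_\ell|$ strictly increasing. If $X$ is coarsely equivalent to $Y$, there is an integer $B\geq 1$ such that
$$|X_n|\leq B\cdot|Y_{n+B}|\qquad\mbox{for every } n>0.$$
\end{Lem}

{\bf Proof:} Take $f$ and $R$ as above. As degrees are bounded, there is an integer $B$ such that a ball of radius $R$ in any of the graphs $X_k$, $Y_\ell$ has at most $B$ vertices.

Let $\ell>B$. Since $|Y_\ell|\geq\ell>B$, we have $diam(Y_\ell)>R$, so $Y_\ell$ is at distance more than $R$ from the rest of $Y$. By (c), some component $X_{k(\ell)}$ has a vertex sent into $Y_\ell$. By (a) and connectedness, all of $X_{k(\ell)}$ is sent into $Y_\ell$. By (b), $f$ is at most $B$-to-one on $X_{k(\ell)}$, whence $|X_{k(\ell)}|\leq B\cdot|Y_\ell|$.

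The $n$ positive integers $k(B+1),\dots,k(B+n)$ are distinct, because the $Y_\ell$ are disjoint. So $k(\ell)\geq n$ for some $\ell$ with $B<\ell\leq B+n$, and then
$$|X_n|\leq|X_{k(\ell)}|\leq B\cdot|Y_\ell|\leq B\cdot|Y_{n+B}|.$$
\hfill$\square$

\section{A continuum of expanders}

{\bf Proof of Theorem \ref{general}:} For $s\geq 1$, the positive integers $[ks]$ increase strictly with $k$, hence so do the orders $|G/G_{[ks]}|$. Suppose that the box spaces with parameters $s>t\geq 1$ are coarsely equivalent. Lemma \ref{count} gives $B$ such that, for all $n>0$,
$$|G/G_{[ns]}|\leq B\cdot|G/G_{[(n+B)t]}|.$$
But $[ns]-[(n+B)t]\rightarrow+\infty$, and each step down the filtration at least doubles the order of the quotient. So the inequality fails for large $n$.
\hfill$\square$

\medskip
For the other assertions of Theorem \ref{SL} we use the following known results.
\begin{itemize}
\item For $m\geq 2$ and any finite generating set of $SL_m(\Z)$, the Cayley graphs of the groups $SL_m(\Z)/\Gamma(N)$, $N\geq 2$, have Cheeger constants bounded below by a positive number independent of $N$. For $m\geq 3$ this is Margulis' consequence of property (T); for $m=2$ it comes from Selberg's theorem \cite{Sel}. See Chapter 3 and Sections 4.3--4.4 of \cite{Lub}.
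\item For $m\geq 3$, the group $SL_m(\Z)$ has Kazhdan's property (T) (see \cite{Kaz}, or Chapter 3 of \cite{Lub}). Every box space of a group with property (T) has geometric property (T) (\cite{WiYu}, Theorem 1.1(4)).
\end{itemize}

{\bf Proof of Theorem \ref{SL}:} The group $G=SL_m(\Z)$ is generated by finitely many elementary matrices. The subgroups $G_j=\Gamma(2^j)$ are nested, normal and of finite index. Their intersection is trivial, since only $0$ is divisible by all powers of $2$. The elementary matrix $I+2^jE_{12}$ lies in $G_j$ but not in $G_{j+1}$, so the filtration is strict. As $G_{[ks]}=\Gamma(2^{[ks]})$, Theorem \ref{general} shows that the box spaces in the statement are pairwise inequivalent. They are expanders by the first result quoted above, and for $m\geq 3$ they have geometric property (T) by the second.
\hfill$\square$

\section{Remarks}

\begin{Rem} The proof of Lemma \ref{count} uses only (a), (b) and (c). So, in Theorems \ref{SL} and \ref{general}, no map with these three properties goes from the box space with parameter $s$ to the one with parameter $t<s$.
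\end{Rem}

\begin{Rem} Condition (c) cannot be dropped. The space with parameter $s$ is a union of components of the space with parameter $1$, so it embeds coarsely into it. In this respect the family differs from that of \cite{Hume}, no member of which embeds coarsely into another.
\end{Rem}

\end{document}
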